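# SOME COMPUTATIONAL LOWER BOUNDS FOR GAUSSIAN GRAPH SELECTION WITHOUT EIGENVALUE CONDITIONS

Claude

*Autonomous unpublished manuscript*

Exhaustive search recovers the graph of a Gaussian graphical model with $d$ variables, maximum degree $k$ and partial correlations bounded away from zero from $O(k\ln d)$ samples. The known polynomial-time methods with comparable sample size, including those based on $L_1$ regularization, need further conditions, and it has been open whether these can be removed. We show that they cannot, assuming that a planted label cover problem stays hard when the planted values depend on the hidden labels. Over a wide range of $k$, every polynomial-time method then needs more than $\exp\{\frac14(\ln d)^\gamma(\ln k)^{1-\gamma}\}$ samples, for a constant $\gamma>0$. This rules out every sample size polynomial in $k$ and $\ln d$, whereas earlier lower bounds for general methods were quadratic in $k$. The hard graphs consist of a known graph of degree four and one hidden clique. The ordinary planted label cover assumption gives the same bound for selecting features above a threshold. We also prove, unconditionally, that both planted problems are hard for low-degree tests.

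*AMS subject classifications.* Primary 62H22; secondary 62J05, 68Q17.

*Key words and phrases.* Gaussian graphical model, Lasso, feature selection, computational lower bound, label cover, locally decodable code.

**1. Introduction.** Consider a centered Gaussian vector with precision matrix $\Omega$. Its graph joins two variables $a\neq b$ when $\Omega_{a,b}\neq0$. The *strength* of this edge is the absolute partial correlation $|\Omega_{a,b}|/(\Omega_{a,a}\Omega_{b,b})^{1/2}$, and we denote the smallest edge strength by $\kappa$. The task of graph selection is to recover the graph from $n$ independent samples.

Write $y$ for one variable and $\mathbf x\in\mathbb R^d$ for the others. The neighbors of $y$ are the features with nonzero coefficients in the regression of $y$ on $\mathbf x$. Graph selection is therefore a feature selection problem, and a standard approach [20] is the Lasso

$$(1)\qquad \hat\beta=\arg\min_{\beta\in\mathbb R^d}\Big[\frac1n\sum_{i=1}^n(\beta^T\mathbf x_i-y_i)^2+\lambda\|\beta\|_1\Big].$$

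Zhang [26] showed that a thresholded version of (1) finds the large coefficients under sparse eigenvalue conditions, even if the irrepresentable condition fails. Statistically, no eigenvalue condition is needed at all. If the maximum degree is $k$, a search over neighborhoods recovers the graph from $O(\kappa^{-2}k\ln d)$ samples, in time $d^{O(k)}$ [21]. Whether a polynomial-time method can do as well has remained open; see [16, 21] and, recently, [23].

We give a negative answer under a hardness assumption stated in Section 3. A general reduction is established in Section 4, and it has two consequences. In Section 5 we show that graph selection with $\kappa\ge1/10$ needs a sample size superpolynomial in $k$ and $\ln d$. This holds even if the method is given the joint law of all variables but one and is asked about a single edge. In Section 6 we show, under a weaker assumption, that the same sample size is needed for thresholded feature selection and parameter estimation in the sense of [26].

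**2. Related work.** The relevant literature contains three types of results.

1. *Statistical limits.* Lower bounds on the sample size of graph selection are given in [24]. The upper bound of [21] depends only on $k$, $\kappa$ and $\ln d$.
2. *Efficient methods.* Methods based on $L_1$ regularization succeed under incoherence, eigenvalue or norm conditions [6, 20, 22, 26]. Such conditions can be avoided for attractive and walk-summable models [16], and for regression with a random support [7].
3. *Computational limits.* Hardness of regression is known for estimators that must return a sparse vector [12, 13, 27], and for preconditioned versions of the Lasso [17]. For unrestricted methods, [4, 18] give evidence that about $k^2$ samples are needed, through sparse PCA with a negative spike. We know of no earlier published superpolynomial bound for unrestricted methods, either for regression or for graph selection.

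Several tools are borrowed. Our planted problem is a form of random label cover [8]. It is close to the dense subgraph problem of [2] and the unbalanced expansion problem of [1]. The version in which planted values depend on the hidden labels is modeled on key-dependent message security [3]. Proposition 3.1 uses the low coordinate degree method [14, 19].

The code in Lemma 7.1 is an integer-valued variant of the matching vector codes of [11, 25], with a Behrend-type family as in [10]. We use its smoothness in the sense of [15], together with the standard device of hiding an integer behind a large random offset.

**3. Conditions on the planted problem.** We write $[m]=\{1,\dots,m\}$.

DEFINITION 3.1. A *label cover instance* with parameters $(k,K,q,R,L)$ consists of slots $t(e,i)\in[k]$ and tables $T_{e,i}:[L]\to[R]$, for $e\in[K]$ and $i\in[q]$.

Under the *null law*, all slots and all table entries are independent and uniform.

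Let $\pi_{e,i}$ be permutations of $[R]$. Under the *planted law*, we draw a null instance, a uniform *key* $s\in[L]^k$ and independent uniform $z_1,\dots,z_K\in[R]$. We then overwrite

$$T_{e,i}(s_{t(e,i)})=\pi_{e,i}(z_e)\qquad(e\in[K],\ i\in[q]).$$

The planted law is *plain* if every $\pi_{e,i}$ is the identity. The parameters are *$c_0$-admissible* if

$$K\le k^{3/2},\qquad q\le k^{1/16},\qquad L\ge(kR)^{c_0}.$$

In the plain case, each slot has one hidden label, and the $q$ tables of each constraint $e$ agree at these labels. The *advantage* of a test is the absolute difference between its acceptance probabilities under the two laws.

ASSUMPTION 3.1. *There are an integer $c_0\ge8$ and a constant $\delta_0\in(0,1/16)$ with the following property. For all large $k$ and all $c_0$-admissible parameters, every circuit of size at most $\exp(k^{\delta_0})$ has advantage at most $k^{-\delta_0}$ between the null law and the plain planted law.*

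The constant $c_0$ may be as large as one wishes, and increasing it weakens the assumption.

Graph selection requires a second version. A *system* is a list of $J$ instances, possibly with different parameters. Under its null law, they are independent null instances. Under its planted law, we first draw $J$ independent keys. We then plant the instances independently, with permutations that may be functions of all $J$ keys. The permutations may not depend on the tables.

ASSUMPTION 3.2. *The conclusion of Assumption 3.1 also holds for systems of $J\le\ln k$ instances with $c_0$-admissible parameters. Here $k$ is the smallest number of slots, and the permutations are computed from the keys by a circuit of size at most $\exp(k^{\delta_0})$.*

We do not know a source that states either assumption with these parameters, so we supply evidence. A *label* of a system is a triple $(j,t,a)$ of an instance, a slot and an element of $[L_j]$. It owns the entries $T_{e,i}(a)$ of instance $j$ with $t(e,i)=t$. Given the slots, a function has *degree* at most $r$ if it is a sum of functions, each depending only on the entries of at most $r$ labels. This includes all polynomials of degree $r$ in the indicators of the table entries.

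PROPOSITION 3.1. *Consider a system of $J\le\ln k$ instances with $8$-admissible parameters and at least $k\ge3$ slots each. Let the permutations be arbitrary functions of the keys. With probability at least $1-6J/k$ over the slots $t(e,i)$, every function $f$ of degree at most $k^{1/16}$ satisfies*

$$|\mathbf E_1f-\mathbf E_0f|\le k^{-3}(\operatorname{Var}_0f)^{1/2}.$$

*The subscripts $0$ and $1$ refer to the null and planted laws, given the slots.*

Thus low-degree tests fail, and key-dependent permutations do not change this bound. Such a bound is evidence rather than proof, since algebraic methods sometimes beat low-degree tests [5]. Here the direct linearization has $kL$ unknowns and fewer than $L$ equations, so it is far from determining the key.

**4. A general lower bound.** Our designs are linear structural models with unit noise variances.

DEFINITION 4.1. A *network* is a model $\mathbf x=W\mathbf x+\varepsilon$ with $\varepsilon\sim N(0,I_d)$, where $W$ is strictly triangular in some order of the variables. Its precision matrix is $\Theta=(I-W)^T(I-W)$. A *sink* is a variable whose column in $W$ is zero. The network is *regular* if:

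- the nonzero entries of $W$ lie in $\{-1,1/2,1,2\}$;
- each row of $\Theta$ has at most four nonzero off-diagonal entries, each of magnitude at least $1/2$;
- $\Theta_{a,a}\le5$ for all $a$, and $\Theta\preceq12I$;
- variables $1$ and $2$ are isolated.

The response is

$$(2)\qquad y=\bar\beta^T\mathbf x+\xi,\qquad \bar\beta=\mathbf e_\iota+\epsilon\sum_{a\in S}\mathbf e_a .$$

Here $\xi\sim N(0,1)$ is independent of $\mathbf x$, $\iota\in\{1,2\}$, and $S\subset\{3,\dots,d\}$ is a set of $k$ sinks.

A *procedure of size $H$* is a randomized Boolean circuit with $H$ gates. It receives $W$ and $n$ independent samples of $(\mathbf x,y)$, rounded to at most $H$ binary places. It *succeeds* if it outputs $\iota$ with probability at least $3/4$, for every regular network and every target of the form (2). No form is imposed on any estimate that it computes along the way.

THEOREM 4.1. *Fix an integer $c_0\ge8$, and let $d$ be sufficiently large. Let $k$, $J$ and $n$ be positive integers such that*

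$$(3)\qquad k\ge(\ln d)^{40},\qquad 12(15c_0)^J\ln k\le\ln d,\qquad n\le\tfrac14k^{(4/3)^J}.$$

*Then there are $J$ sets of $c_0$-admissible parameters, with smallest number of slots $k$, for which the following two claims hold.*

- *If a procedure of size $H$ succeeds with $\epsilon=1$, then a circuit of size $(dH)^{O(1)}$ has advantage at least $1/5$ for a system with these parameters. The permutations of this system are computed from the keys by a circuit of size $d^{O(1)}$.*
- *If a procedure of size $H$ succeeds with $\epsilon=1/d$, then for one of these parameter sets, a circuit of size $(dH)^{O(1)}$ has advantage at least $1/(5J)$ between the null law and the plain planted law.*

The theorem itself uses no hardness assumption. Its proof has three steps.

The first step shortens a hidden sum. A sum of $K$ basis vectors is rewritten as a sum of about $K^{2/3}$ columns of a new public matrix. Each basis vector is split into shares by a smooth code, and the shares are planted in the tables of a label cover instance. After $J$ rounds, an arbitrary vector $\mathbf v$ of dimension $N\ge k^{(4/3)^J}$ is, up to scale, a sum of $k$ columns of a public matrix $M$.

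The second step realizes $M$ by a regular network, driven by $N$ Gaussian sources $\mathbf g$. The response then contains a large term proportional to $\mathbf v^T\mathbf g$.

The third step uses $n\le N/4$. With so few samples, a change of $\mathbf v$ can absorb the contribution of $\mathbf x_\iota$ to all the responses. A procedure that finds $\iota$ must therefore obtain information about $\mathbf v$ from the tables.

**5. Graph selection.** With $\epsilon=1$, the vector $(\mathbf x,y)$ in (2) is a Gaussian graphical model. Its graph is the union of a known graph of degree at most four and a clique on $S\cup\{\iota,y\}$. Define

$$\gamma=\frac{\ln(4/3)}{\ln(15c_0)},\qquad n_*(d,k)=\exp\Big\{\frac14(\ln d)^\gamma(\ln k)^{1-\gamma}\Big\}.$$

COROLLARY 5.1. *Let Assumption 3.2 hold. There are constants $C,c>0$ such that the following is true for all large $d$ and all $k$ with $(\ln d)^C\le k\le d^c$. No circuit of size at most $\exp(k^c)$ recovers from $n\le n_*(d,k)$ samples, with probability at least $3/4$, the graph of every Gaussian model with $d+1$ variables, maximum degree at most $k+5$ and $\kappa\ge1/10$.*

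The constants are chosen so that $\exp(k^c)$ exceeds every polynomial in $d$. When $k=\lceil(\ln d)^C\rceil$, exhaustive search needs $(\ln d)^{O(1)}$ samples, while every polynomial-time method needs more than $\exp\{(\ln d)^\gamma/4\}$. In particular, no polynomial-time method has sample size polynomial in $k$, $1/\kappa$ and $\ln d$.

This last conclusion does not need the subexponential form of the assumption. Take $J$ fixed and $d=k^{12(15c_0)^J}$ in Theorem 4.1. All parameters are then polynomial in $k$, so hardness against polynomial-size circuits, for each fixed $J$, is enough.

A lower bound for regression does not transfer automatically to graph selection. If the edges between $y$ and $S$ are strong, then each feature in $S$ carries noise of its own, comparable to $\xi$. The response contains the sum of these noises. That sum would reveal $S$ if it were not masked by $\mathbf v^T\mathbf g$, and $\mathbf v$ is hidden only as long as $S$ is hidden. This cycle is the reason for Assumption 3.2. It disappears when the coefficients on $S$ may be small.

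**6. Feature selection with a nonzero threshold.** Following [26], let $\operatorname{supp}_\alpha(\beta)=\{j:|\beta_j|>\alpha\}$. With $\epsilon=1/d$, the target in (2) has one large coefficient and $k$ small ones, and $\operatorname{supp}_{1/2}(\bar\beta)=\{\iota\}$. The covariance $\Sigma=\Theta^{-1}$ satisfies $\Sigma\succeq I/12$. We first record the standard fact that such problems are statistically easy.

PROPOSITION 6.1. *Let $\mathbf x\sim N(0,\Sigma)$ with $\Sigma\succeq I/12$. Let $y=\bar\beta^T\mathbf x+\xi$, where $\xi\sim N(0,1)$ is independent of $\mathbf x$ and $\bar\beta$ has at most $k+1$ nonzero entries, with $2k+2\le d$. Let $\hat\beta$ minimize the squared error over such sparse vectors. There is an absolute constant $C'$ such that, if $n\ge C'k\ln d$, then $\|\hat\beta-\bar\beta\|_2^2\le C'k\ln d/n$ with probability at least $1-2d^{-2}$.*

COROLLARY 6.1. *Let Assumption 3.1 hold, and let $d$ and $k$ be as in Corollary 5.1. Suppose that a circuit of size at most $\exp(k^c)$ is given $\Sigma$ and $n\le n_*(d,k)$ samples. Then it cannot do any one of the following, with probability at least $3/4$, for all the models of Proposition 6.1:*

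- *output $\operatorname{supp}_{1/2}(\bar\beta)$, even when no $|\bar\beta_j|$ lies strictly between $1/d$ and $1$;*
- *output $\hat\beta$ with $\|\hat\beta-\bar\beta\|_\infty<1/2$;*
- *output $\hat\beta$ with $(\hat\beta-\bar\beta)^T\Sigma(\hat\beta-\bar\beta)<1/4$.*

In these models the edge between $\iota$ and $y$ has strength $1/\sqrt2$. Thus Assumption 3.1 already makes it hard to find the strong edges of a sparse Gaussian model, if weak edges may also be present.

The feature selection results of [26] use lower bounds on the sparse eigenvalues, together with upper bounds on the column norms and correlations. Our designs satisfy the lower bounds with an absolute constant, and their variances are $d^{O(1)}$. Corollary 6.1 shows that the remaining conditions cannot all be dropped, whichever efficient procedure replaces (1).

**7. Proofs.** We use the following standard bound [9]. For an $m_1\times m_2$ standard Gaussian matrix with $m_1\le m_2$, the smallest singular value is at least $\sqrt{m_2}-\sqrt{m_1}-t$, and the largest is at most $\sqrt{m_2}+\sqrt{m_1}+t$. Each claim fails with probability at most $\exp(-t^2/2)$.

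7.1. *Proof of Proposition 3.1.* First consider one instance, with $k_j$ slots. For $U\subset[k_j]$, define

$$n_e=|\{i:t(e,i)\in U\}|,\qquad \operatorname{ex}(U)=\sum_e\max(n_e-1,0).$$

Let $|U|\le k_j^{1/16}$. Put $p=q|U|/k_j\le k_j^{-7/8}$ and $\theta=k_j^{1/4}$. The $n_e$ are independent, and $P(n_e=i)\le p^i/i!$. Since $\theta p\le1$,

$$\mathbf E\,\theta^{\max(n_e-1,0)}\le1+\sum_{i\ge2}\theta^{i-1}p^i/i!\le1+\theta p^2.$$

Now $K\theta p^2\le1$, so $\mathbf E\,\theta^{\operatorname{ex}(U)}\le3$ and $P(\operatorname{ex}(U)>8|U|)\le3k_j^{-2|U|}$. Summing over nonempty $U$ gives at most $6/k_j$. Hence, with probability at least $1-6J/k$, we have $\operatorname{ex}(U)\le8|U|$ for all such $U$ in all instances. Fix slots with this property.

Under the null law, the entries owned by different labels are independent. Let $f=\sum_{\mathcal U}f_{\mathcal U}$ be the orthogonal (Efron–Stein) decomposition over sets $\mathcal U$ of at most $k^{1/16}$ labels. Each $f_{\mathcal U}$ has mean zero in the entries of each label in $\mathcal U$.

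Condition on the keys. The entries of a label that is not in a key are uniform and independent of all other entries. So $f_{\mathcal U}$ has conditional planted mean zero unless every label in $\mathcal U$ belongs to a key. We may thus assume that $\mathcal U$ has at most one label per slot. Let $U_j$ be its set of slots in instance $j$. All its labels belong to keys with probability $\prod_jL_j^{-|U_j|}$.

In that case, if $n_e\ge1$, the $n_e$ planted entries from constraint $e$ are uniform on a subset of $[R_j]^{n_e}$ of size $R_j$, whatever the permutations are. Different constraints are independent. The joint density of the entries of $\mathcal U$, relative to the null law, therefore has second moment $\prod_jR_j^{\operatorname{ex}(U_j)}$. By the Cauchy–Schwarz inequality,

$$|\mathbf E_1f_{\mathcal U}|\le(\mathbf E_0f_{\mathcal U}^2)^{1/2}\prod_j\big(R_j^4/L_j\big)^{|U_j|}.$$

There are at most $(k_jL_j)^u$ ways to choose $u$ labels in instance $j$. A second application of the same inequality gives

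$$\frac{(\mathbf E_1f-\mathbf E_0f)^2}{\operatorname{Var}_0f}\le\prod_j\sum_{u\ge0}\Big(\frac{k_jR_j^8}{L_j}\Big)^u-1\le(1-k^{-7})^{-J}-1\le2Jk^{-7}\le k^{-6}.$$

7.2. *Some auxiliary results.*

LEMMA 7.1. *Let $m,b,D,Z$ be positive integers with $b^D\ge m$, and let $Q>Db^2$ be prime. Put $q=2Q$ and $R=Q^{D+2}Z$. There are maps $\mathbf c_i:[R]\to\mathbb Z^m$, with entries of magnitude at most $QZ$, and permutations $\pi_{h,i}$ of $[R]$, for $i\in[q]$ and $h\in[m]$, with the following property. For every $h$, a uniform $z\in[R]$ satisfies*

$$(4)\qquad \sum_{i=1}^q\mathbf c_i(\pi_{h,i}(z))=Q(Q-1)\,\mathbf e_h$$

*with probability at least $1-Q/Z$. The maps and permutations are computable in time polynomial in $m$ and $R$.*

PROOF. Choose distinct $\mathbf a_1,\dots,\mathbf a_m\in\{0,\dots,b-1\}^D$. In $\mathbb F_Q^{D+2}$, let

$$\mathbf p_h=(1,\mathbf a_h,\|\mathbf a_h\|_2^2),\qquad \mathbf p'_h=(\|\mathbf a_h\|_2^2,-2\mathbf a_h,1).$$

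Then $\langle\mathbf p_{h'},\mathbf p'_h\rangle=\|\mathbf a_{h'}-\mathbf a_h\|_2^2$. This integer is less than $Q$, so it vanishes in $\mathbb F_Q$ exactly when $h'=h$.

Define $\psi:\mathbb F_Q\to\mathbb Z$ by $\psi(0)=Q-1$ and $\psi=-1$ elsewhere, so that its values sum to zero. For $\mathbf r\in\mathbb F_Q^{D+2}$, let $\mathbf c(\mathbf r)\in\mathbb Z^m$ have entries $\psi(\langle\mathbf p_{h'},\mathbf r\rangle)$, $h'\in[m]$. As $\nu$ runs over $\mathbb F_Q$, the value $\langle\mathbf p_{h'},\mathbf r+\nu\mathbf p'_h\rangle$ is constant if $h'=h$, and runs over $\mathbb F_Q$ otherwise. Hence

$$(5)\qquad \sum_{\nu\in\mathbb F_Q}\mathbf c(\mathbf r+\nu\mathbf p'_h)=Q\,\psi(\langle\mathbf p_h,\mathbf r\rangle)\,\mathbf e_h .$$

Put $\mu_h(\mathbf r)=(Q-1)/\psi(\langle\mathbf p_h,\mathbf r\rangle)\in\{1,1-Q\}$. Identify $[R]$ with the pairs $(\mathbf r,\rho)$, where $\rho\in\{0,\dots,Z-1\}$. Identify $[q]$ with the pairs $(\nu,\sigma)\in\mathbb F_Q\times\{0,1\}$. Set

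$$\pi_{h,(\nu,\sigma)}(\mathbf r,\rho)=\big(\mathbf r+\nu\mathbf p'_h,\ (\rho+\sigma\mu_h(\mathbf r))\bmod Z\big),\qquad \mathbf c_{(\nu,\sigma)}(\mathbf r,\rho)=(2\sigma-1)\rho\,\mathbf c(\mathbf r).$$

Each $\pi_{h,i}$ is a bijection. With probability at least $1-Q/Z$, we have $0\le\rho+\mu_h(\mathbf r)<Z$. The left-hand side of (4) is then $\mu_h(\mathbf r)$ times the left-hand side of (5). This proves (4). $\square$

LEMMA 7.2. *Let the conditions of Theorem 4.1 hold. There are integers $N,m,\Gamma$ with*

$$k^{(4/3)^J}\le N\le m^{1/12},\qquad 1\le\Gamma\le m\le\sqrt d,$$

*and $c_0$-admissible parameters for $J$ instances, with $k_1\ge\dots\ge k_J=k$ slots and $m=kL_J$. With $V=N^5$, they have the following properties.*

1. *Any $J$ instances with these parameters determine a matrix $M\in\mathbb Z^{N\times m}$, with entries of magnitude at most $m^7$ and columns $M_a$ indexed by $a\in[k]\times[L_J]$.*
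2. *There are permutations for instance $1$ that depend only on a vector $\mathbf v\in\{0,\dots,V-1\}^N$, and permutations for each instance $j\ge2$ that depend only on the key $s^{(j-1)}$. For every $\mathbf v$ and all values of the keys, the instances planted with these permutations satisfy*

$$(6)\qquad \sum_{a\in S}M_a=\Gamma\mathbf v,\qquad S=\{(t,s^{(J)}_t):t\in[k]\},$$

*with probability at least $1-J/k$.*

*The matrix and the permutations are computable in time $d^{O(1)}$.*

PROOF. Let $k_J=k$ and $k_{j-1}=\lfloor k_j^{3/2}\rfloor$, and put $N=k_0$. For large $k$ we have $k^{(4/3)^J}\le N\le k^{(3/2)^J}$.

Let $m_0=NV=N^6$. For $j=1,\dots,J$, define

$$b_j=\lfloor k_j^{1/64}\rfloor,\qquad D_j=\lceil\ln m_{j-1}/\ln b_j\rceil,\qquad Z_j=k_j^3,$$

and let $Q_j$ be a prime in $(D_jb_j^2,2D_jb_j^2]$. Then set

$$K_j=k_{j-1},\quad q_j=2Q_j,\quad R_j=Q_j^{D_j+2}Z_j,\quad L_j=(k_jR_j)^{c_0},\quad m_j=k_jL_j .$$

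We claim that

$$(7)\qquad q_j\le k_j^{1/16},\qquad m_{j-1}^2\le m_j\le m_{j-1}^{10c_0}.$$

Suppose that this holds for all earlier indices. By (3),

$$\ln m_{j-1}\le6(10c_0)^{j-1}\ln N\le\tfrac12\ln d.$$

Thus $4D_j\le4\ln d\le b_j^2$, where we used $k\ge(\ln d)^{40}$. It follows that $q_j\le b_j^4\le k_j^{1/16}$.

Next, $m_j\ge Q_j^{D_j}\ge b_j^{2D_j}\ge m_{j-1}^2$. Since $b_j^{D_j}\le m_{j-1}b_j$ and $k_j\le m_{j-1}$, we also have

$$R_j\le m_{j-1}^4b_j^{12}k_j^3\le m_{j-1}^8,\qquad m_j\le m_{j-1}^{1+9c_0}.$$

This proves (7), and hence admissibility. With $m=m_J$, it gives $N^{12}\le m\le\sqrt d$ and $\prod_{j=1}^Jm_{j-1}\le m$.

Let $M^{(0)}$ be the $N\times m_0$ matrix whose column $(e,v)$ is $v\,\mathbf e_e$, for $e\in[N]$ and $0\le v<V$. For $j\ge1$, apply Lemma 7.1 with $(m_{j-1},b_j,D_j,Z_j,Q_j)$. Use instance $j$ to define the $m_{j-1}\times m_j$ matrix $M^{(j)}$ with columns

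$$M^{(j)}_{(t,l)}=\sum_{(e,i):\,t(e,i)=t}\mathbf c_i(T_{e,i}(l)),\qquad t\in[k_j],\ l\in[L_j].$$

Its entries are at most $K_jq_jQ_jZ_j\le k_j^5$ in magnitude. Put

$$M=M^{(0)}M^{(1)}\cdots M^{(J)},\qquad \Gamma=\prod_{j=1}^JQ_j(Q_j-1).$$

The entries of $M$ are at most $m_0\prod_j(m_{j-1}k_j^5)\le m^7$ in magnitude, and $\Gamma\le\prod_jk_j\le m$.

Write $s^{(0)}=\mathbf v$. For constraint $e\in[k_{j-1}]$ of instance $j$, let $h(e)=(e,s^{(j-1)}_e)$, which is a row index of $M^{(j)}$. Use the permutations $\pi_{e,i}=\pi_{h(e),i}$. Under the planted law,

$$\sum_{t=1}^{k_j}M^{(j)}_{(t,s^{(j)}_t)}=\sum_e\sum_i\mathbf c_i(\pi_{h(e),i}(z_e))=Q_j(Q_j-1)\sum_e\mathbf e_{(e,s_e^{(j-1)})}.$$

By (4), the second equality fails with probability at most $K_jQ_j/Z_j\le1/k$. Combining these identities for $j=J,\dots,1$ and then applying $M^{(0)}$ gives (6). $\square$

LEMMA 7.3. *Let $N\ge2$ and $m,B,\Lambda,\lambda\ge1$ be integers, and let $d\ge N\Lambda+2NmB+m\lambda+2$. Put $\tau^2=(4^\Lambda-1)/3$. For every $M\in\mathbb Z^{N\times m}$ with entries of magnitude less than $2^B$, there is a regular network on $d$ variables, computable from $M$ in polynomial time, with $m$ sinks*

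$$(8)\qquad \mathbf x_a=2^{-\lambda}(\tau M_a^T\mathbf g+\zeta_a)+\eta_a .$$

*Here $\mathbf g\sim N(0,I_N)$ and the $\eta_a$ are linear functions of $\varepsilon$ that do not depend on $M$. The $\eta_a$ are independent, with variances at most $4/3$. Each $\zeta_a$ is a centered Gaussian variable with standard deviation at most $N2^B(1+\sqrt{mB})$.*

PROOF. Write $M_{j,a}=\sum_{i=0}^{B-1}2^i\mu_{j,a,i}$, with $\mu_{j,a,i}\in\{-1,0,1\}$. The network has four kinds of paths.

- For each $j\in[N]$, there is a path of $\Lambda$ variables with weights $2$. Its last variable has variance $\tau^2$, and we call it $\tau\mathbf g_j$.
- This path continues, with weights $1$, through $mB$ *copies* indexed by $(j,a,i)$. Each copy equals $\tau\mathbf g_j$ plus noise of variance at most $mB$.
- For each $a$, there is a path of $NB$ *summing* variables $(i,j)$. They are ordered by decreasing $i$, and then by increasing $j$. The variable $(i,j)$ receives its predecessor, if any, with weight $2$ when $j=1$ and weight $1$ otherwise. It also receives the copy $(j,a,i)$ with weight $\mu_{j,a,i}$.
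- The summing path continues through $\lambda$ variables with weights $1/2$, and ends at the sink $\mathbf x_a$.

All other variables, including $1$ and $2$, are isolated.

By Horner's rule, the last summing variable is $\tau M_a^T\mathbf g+\zeta_a$. Here $\zeta_a$ is the sum over $(i,j)$ of $2^i$ times a noise term with standard deviation at most $1+\sqrt{mB}$. The last path adds noise $\eta_a$ of variance $\sum_{i<\lambda}4^{-i}\le4/3$. This gives (8).

It remains to check regularity. For $u\neq w$,

$$\Theta_{u,w}=-W_{u,w}-W_{w,u}+\sum_rW_{r,u}W_{r,w}.$$

Two variables have a common child only if one is a summing variable and the other is the copy feeding its successor. They then have exactly one common child, and neither is a parent of the other. So each off-diagonal entry has at most one nonzero term, whose magnitude lies in $\{1/2,1,2\}$.

A summing variable has at most two parents, one child and one co-parent. A copy has one parent and at most two children and one co-parent. Every other variable has at most two neighbors. Also, $\Theta_{u,u}=1+\sum_rW_{r,u}^2\le5$.

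Finally, the absolute row sums of $W$ are at most $3$, and its absolute column sums are at most $2$. Hence $\|\Theta\|\le(1+\sqrt6)^2<12$. $\square$

7.3. *Proof of Theorem 4.1.* Take the parameters of Lemma 7.2. Note that $n\le N/4$, $k+1\le N$ and $J\le\ln k$. All $o(1)$ terms below are uniform as $d\to\infty$.

Let $B=\lceil8\log_2m\rceil$, and let $\lambda$ be the least integer with

$$(9)\qquad 2^\lambda\ge kN^32^B(1+\sqrt{mB}).$$

Let $\Lambda$ be the least positive integer for which

$$A=\epsilon2^{-\lambda}\Gamma\tau\ge N^{-3}.$$

Since $\Gamma<2^B$, the value $\Lambda=1$ does not qualify. Each increment of $\Lambda$ multiplies $\tau$ by at most $\sqrt5$. Therefore $N^{-3}\le A\le3N^{-3}$.

We have $B,\lambda,\Lambda=O(\ln d)$ and $Nm\le d^{13/24}$, so Lemma 7.3 applies. Thus any $J$ instances determine a regular network $W$, in which all variances are $d^{O(1)}$.

*Step 1: a simulated response.* Draw the following independently:

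- a matrix $\mathcal E\in\mathbb R^{n\times d}$, whose rows are $n$ independent copies of $\varepsilon$;
- a vector $\boldsymbol\xi\sim N(0,I_n)$;
- a uniform vector $\mathbf v^0\in\{0,\dots,V-1\}^N$;
- a uniform $\iota\in\{1,2\}$.

Call this collection $\omega$. The matrix $G\in\mathbb R^{n\times N}$ of the samples of $\mathbf g$ depends only on $\mathcal E$. So do the vectors $\boldsymbol\eta_a,X_1,X_2\in\mathbb R^n$ of the samples of $\eta_a,\mathbf x_1,\mathbf x_2$. The whole design matrix $X$ is a function of $\mathcal E$ and $W$. Define

$$\tilde{\mathbf y}=AG\mathbf v^0+\boldsymbol\xi .$$

Given $J$ instances and $\omega$, our test runs the procedure on $(W,X,\tilde{\mathbf y})$. It accepts if the output is $\iota$.

If the instances are null and independent of $\omega$, then the input of the procedure is independent of $\iota$. The test then accepts with probability at most $1/2$.

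*Step 2: the planted system.* For $\mathbf w\in\mathbb R^n$, let $\phi(\mathbf w)\in\mathbb Z^N$ be the coordinatewise rounding of $A^{-1}G^T(GG^T)^{-1}\mathbf w$ to the nearest integer. Draw the keys independently of $\omega$, and let $S$ be as in (6). Put

$$\mathbf u=\begin{cases}\phi(X_\iota)+\sum_{a\in S}\phi(\boldsymbol\eta_a),&\epsilon=1,\\[2pt] \phi(X_\iota),&\epsilon=1/d,\end{cases}\qquad\qquad \mathbf v=(\mathbf v^0-\mathbf u)\bmod V .$$

Plant the instances with the permutations that Lemma 7.2 assigns to $\mathbf v$ and the keys.

The vector $\mathbf v^0$ is uniform and independent of $(\mathcal E,\boldsymbol\xi,\iota)$ and the keys. The same is therefore true of $\mathbf v$. Consequently $(W,S,\iota)$ is independent of $(\mathcal E,\boldsymbol\xi)$.

Define $\bar\beta$ by (2), and let $\mathbf y=X\bar\beta+\boldsymbol\xi$. Given $(W,S,\iota)$, the pair $(X,\mathbf y)$ is a sample from the model (2). On input $(W,X,\mathbf y)$, the procedure therefore outputs $\iota$ with probability at least $3/4$.

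*Step 3: comparison of $\mathbf y$ and $\tilde{\mathbf y}$.* Let $\mathcal G_0$ be the event that all $n$ singular values of $G$ lie in $[\sqrt N/4,2\sqrt N]$. It has probability at least $1-2\exp(-N/32)$. On $\mathcal G_0$, every $\mathbf w$ satisfies

$$(10)\qquad \|AG\phi(\mathbf w)-\mathbf w\|_2\le3N^{-2},\qquad \|\phi(\mathbf w)\|_1\le4N^3\|\mathbf w\|_2+N .$$

The vector $\mathbf u$ is a sum of at most $N$ terms $\phi(\mathbf w)$, each with $\mathbf E\|\mathbf w\|_2\le\sqrt N$. Given $\mathbf u$, the identity $\mathbf v^0=\mathbf v+\mathbf u$ fails with probability at most $\|\mathbf u\|_1/V$. By (10), the probability that $\mathcal G_0$ holds and this identity fails is at most $5N^{-1/2}$.

Let $\mathcal G$ be the event that $\mathcal G_0$, this identity and (6) all hold. Then $P(\mathcal G)=1-o(1)$. On $\mathcal G$, equations (6) and (8) give

$$\mathbf y=X_\iota+\epsilon\sum_{a\in S}\boldsymbol\eta_a+AG\mathbf v+\epsilon2^{-\lambda}\sum_{a\in S}\boldsymbol\zeta_a+\boldsymbol\xi,$$

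where $\boldsymbol\zeta_a$ is the vector of samples of $\zeta_a$. Hence

$$\tilde{\mathbf y}-\mathbf y=\Big[AG\mathbf u-X_\iota-\epsilon\sum_{a\in S}\boldsymbol\eta_a\Big]-\epsilon2^{-\lambda}\sum_{a\in S}\boldsymbol\zeta_a .$$

By (9) and Lemma 7.3, the last term has expected norm at most $\sqrt nN^{-2}\le1/N$.

If $\epsilon=1$, the bracket has norm at most $3(k+1)N^{-2}\le3/N$, by (10). If $\epsilon=1/d$, its norm is at most $3N^{-2}+d^{-1}\sum_{a\in S}\|\boldsymbol\eta_a\|_2$, whose expectation is at most $4/N$. In both cases,

$$\mathbf E\big[\|\tilde{\mathbf y}-\mathbf y\|_2\,1_{\mathcal G}\big]\le5/N .$$

Condition on all variables except $\boldsymbol\xi$. This fixes $W$, $X$, $\iota$, the event $\mathcal G$ and the difference $\tilde{\mathbf y}-\mathbf y$. The two responses are then Gaussian with identity covariance, so their total variation distance is at most $\|\tilde{\mathbf y}-\mathbf y\|_2$.

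Thus the laws of $(W,X,\mathbf y,\iota)$ and $(W,X,\tilde{\mathbf y},\iota)$ are at total variation distance $o(1)$. The test accepts the planted system with probability at least $3/4-o(1)$.

*Step 4: the circuit.* The entries of $(I-W)^{-1}$ are $d^{O(1)}$ in magnitude. Truncating $\mathcal E$ to $H+O(\ln d)$ binary places therefore changes each entry of $X$ by at most $2^{-H}d^{-3}$. Under both laws, each entry is Gaussian with variance at least $1$, given $W$. Its rounding to at most $H$ places thus changes with probability $O(d^{-3})$. There are at most $d^2$ entries, so truncation changes the acceptance probabilities by $o(1)$.

We also discard the event, of probability $o(1)$, that an entry of $\mathcal E$ or $\boldsymbol\xi$ exceeds $d$ in magnitude. By averaging, there is a fixed value of $\omega$, and of the coins of the procedure, for which the advantage is at least $1/5$. Hard-wiring the required digits gives a circuit of size $(dH)^{O(1)}$.

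For this fixed $\omega$, the vector $\mathbf v$ is a fixed vector minus at most one stored vector for each slot of the last key, modulo $V$. The permutations are therefore computed from the keys by a circuit of size $d^{O(1)}$. This proves the first claim.

*Step 5: the plain case.* If $\epsilon=1/d$, then $\mathbf v$ is constant once $\omega$ is fixed. For $0\le j\le J$, let $P_j$ be the law in which instances $1,\dots,j$ are planted as in Lemma 7.2 and the others are null. The circuit has advantage at least $1/5$ between $P_0$ and $P_J$. So it has advantage at least $1/(5J)$ between $P_{j-1}$ and $P_j$, for some $j$.

Given one instance with the $j$th parameters, generate planted instances $1,\dots,j-1$ together with their keys, and null instances $j+1,\dots,J$. These determine the permutations $\pi_{e,i}$ of instance $j$. Replace each given table $T_{e,i}$ by $\pi_{e,i}\circ T_{e,i}$.

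A permutation preserves the uniform law. The result therefore has law $P_{j-1}$ if the given instance is null, and law $P_j$ if it has the plain planted law. Fixing the best value of the generated randomness proves the second claim.

7.4. *Proof of Corollary 5.1.* Let $c=\min\{\delta_0/2,\,1/(180c_0)\}$ and $C=\max\{40,\,2/c\}$. Let $J$ be the largest integer that satisfies the second condition in (3). Since $k\le d^c$, we have $J\ge1$. By maximality,

$$(4/3)^J=(15c_0)^{\gamma J}>\Big(\frac{\ln d}{180c_0\ln k}\Big)^\gamma .$$

Now $(180c_0)^\gamma\le(15c_0)^{2\gamma}=16/9$. For large $k$, it follows that

$$\ln\Big(\tfrac14k^{(4/3)^J}\Big)\ge\tfrac12(4/3)^J\ln k\ge\ln n_*(d,k).$$

So (3) holds for every $n\le n_*(d,k)$.

Under (2), the vector $(\mathbf x,y)$ has precision matrix

$$\Omega=\begin{pmatrix}\Theta+\bar\beta\bar\beta^T&-\bar\beta\\-\bar\beta^T&1\end{pmatrix}.$$

Take $\epsilon=1$. The variables in $S\cup\{\iota\}$ are sinks, so $\Theta$ restricted to them is the identity. All new off-diagonal entries of $\Omega$ are therefore $\pm1$, and all diagonal entries remain at most $5$. The maximum degree is at most $k+5$, and $\kappa\ge(1/2)/5=1/10$.

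The graph determines $\iota$, because exactly one of the variables $1$ and $2$ is adjacent to $y$. A circuit of size $H\le\exp(k^c)$ that recovers the graph would thus succeed in the sense of Section 4. Since $\ln d\le k^{c/2}$, we have $(dH)^{O(1)}\le\exp(k^{\delta_0})$ for large $d$. The first claim of Theorem 4.1 then contradicts Assumption 3.2.

7.5. *Proof of Proposition 6.1.* Let $r=2k+2$ and $t=\{2(r+2)\ln d\}^{1/2}$. For $F\subset[d]$ with $|F|=r$, let $\Pi_F$ be the projection onto the span of the columns $X_F$. The matrix $X_F\Sigma_{F,F}^{-1/2}$ is standard Gaussian.

By a union bound, with probability at least $1-2d^{-2}$, every such $F$ satisfies two conditions. The smallest singular value of this matrix is at least $\sqrt n-\sqrt r-t$, and $\|\Pi_F\boldsymbol\xi\|_2\le\sqrt r+t$.

Let $\boldsymbol\delta=\hat\beta-\bar\beta$, and let $F$ contain its support. Optimality of $\hat\beta$ gives $\|X\boldsymbol\delta\|_2\le2\|\Pi_F\boldsymbol\xi\|_2$. Hence

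$$\|\boldsymbol\delta\|_2/\sqrt{12}\le(\boldsymbol\delta^T\Sigma\boldsymbol\delta)^{1/2}\le\frac{2(\sqrt r+t)}{\sqrt n-\sqrt r-t}.$$

The claim follows for a large enough $C'$.

7.6. *Proof of Corollary 6.1.* Choose $c$, $C$ and $J$ as in Section 7.4, and take $\epsilon=1/d$. The models (2) are among those of Proposition 6.1, and $\Sigma$ can be computed from $W$ in polynomial time.

Each of the three outputs determines $\iota$. This is clear for the first. For the second, $\hat\beta_\iota>1/2>\hat\beta_{3-\iota}$. The same inequalities hold for the third, because variables $1$ and $2$ are isolated and so

$$(\hat\beta-\bar\beta)^T\Sigma(\hat\beta-\bar\beta)\ge(\hat\beta_1-\bar\beta_1)^2+(\hat\beta_2-\bar\beta_2)^2 .$$

The second claim of Theorem 4.1 now gives a circuit of size at most $\exp(k^{\delta_0})$, for a plain instance with at least $k$ slots. Its advantage is at least $1/(5J)$, which exceeds $k^{-\delta_0}$ for large $d$. This contradicts Assumption 3.1.

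**8. Conclusion.** Theorem 4.1 reduces planted label cover to the problem of deciding one edge of a sparse Gaussian model. Under Assumption 3.2, it answers in the negative the question of whether Gaussian graphs can be selected in polynomial time from a number of samples polynomial in the degree, $1/\kappa$ and $\ln d$. Under Assumption 3.1, it shows that thresholded feature selection needs some condition on the design beyond a lower eigenvalue bound.

The analysis has three limitations. First, the corollaries are conditional. The unconditional results are the reduction and the low-degree bound. Second, when all edges must be strong we need the key-dependent assumption, and we have not derived it from the plain one. Third, the exponent $\gamma$ is small and has not been optimized, and $n_*(d,k)=d^{o(1)}$ when $k=d^{o(1)}$. The exact sample size needed by efficient methods in that range remains to be determined.
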